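\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\qed}{\nobreak\quad\rule{4pt}{7pt}\par\medskip}
\newcommand{\proof}{\par\noindent{\bf Proof.\enspace}}
\newcommand{\proofof}[1]{\par\medskip\noindent{\bf Proof of #1.\enspace}}

\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Gnd}{\mathcal{G}_{n,d}}
\newcommand{\Pnd}{\mathcal{P}_{n,d}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{On the chromatic number of random $d$-regular graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $d\ge3$ and let $k$ be minimal with $d<2(k-1)\log(k-1)$. Kemkes, P\'erez-Gim\'enez and Wormald proved that a random $d$-regular graph asymptotically almost surely has chromatic number $k-1$ or $k$, and that the value is $k$ when $d>(2k-3)\log(k-1)$. We give a short elementary proof of their theorem. It replaces small subgraph conditioning by a switching around one monochromatic edge. Moments are needed only up to polynomial factors, no cycles are counted, and all admissible numbers of vertices are treated at once.
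\end{abstract}

\section{Introduction}

Much of what is known about the chromatic number $\chi$ of a random graph comes from combining moment estimates with concentration inequalities. Shamir and Spencer~\cite{SS} brought martingales to the problem, and Bollob\'as~\cite{B88} and {\L}uczak~\cite{L91} then found the asymptotic value of $\chi(\mathcal G(n,p))$ for $pn\to\infty$. For $p=c/n$, Achlioptas and Naor~\cite{AN} used the second moment method to name two consecutive integers, one of which is the chromatic number asymptotically almost surely (a.a.s.), that is, with probability tending to $1$ as $n\to\infty$.

We are concerned with $\Gnd$, the uniformly random $d$-regular graph on $n$ vertices, where $d$ is fixed and $dn$ is even. A first moment argument of Molloy and Reed (see~\cite{MR}) bounds its chromatic number from below. Achlioptas and Moore~\cite{AM} showed that $\Gnd$ is $k$-colourable with probability bounded away from $0$ when $d<2(k-1)\log(k-1)$, and they reached probability $1-o(1)$ at the price of an extra colour. Kemkes, P\'erez-Gim\'enez and Wormald~\cite{KPW} removed the extra colour by the small subgraph conditioning method~\cite{RW}. Their proof finds both moments asymptotically, by saddlepoint integrals and determinant evaluations. It also needs the joint moments with short cycle counts, and a further argument when $k$ does not divide $n$. The same method underlies the sharper bounds of Coja-Oghlan, Efthymiou and Hetterich~\cite{CEH} for large $k$, and the work of Nir and P\'erez-Gim\'enez~\cite{NP} on random lifts.

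In this paper we prove the main theorem of~\cite{KPW} without any of these computations.

\begin{thm}\label{thm:main}
Let $d\ge3$ be fixed, and let $k$ be the least integer for which $d<2(k-1)\log(k-1)$. Then a.a.s.\ $\chi(\Gnd)\in\{k-1,k\}$. When also $d>(2k-3)\log(k-1)$, we have a.a.s.\ $\chi(\Gnd)=k$.
\end{thm}

We allow monochromatic edges, but penalise each by a factor $n^{-3}$. Crude moment bounds show that two random colour assignments are then almost uncorrelated. If the graph is not $k$-colourable, some edge is monochromatic with probability at least of order $1/n$, in spite of the penalty. There are $2k-2$ ways to repair that edge, by choosing one end and a new colour for it, and all of them must be obstructed. A switching shows that each obstruction costs a factor $n^{-1/5}$ in probability. Since $k\ge4$ in Theorem~\ref{thm:main}, this beats the number of edges.

The closest earlier argument we know is that of Ding, Sly and Sun~\cite{DSS}, who avoid small subgraph conditioning for random regular NAE-SAT. They start from a second moment bound that is sharp up to a constant, and control a martingale by Fourier analysis on the boundary of a large neighbourhood. Several of our ingredients are also known. Boosting a weak second moment bound by concentration goes back to Frieze~\cite{F90}, softening constraints to obtain concentration is standard (see~\cite{BGT}), and for counting by switchings see McKay~\cite{McK}. The comparison with independent edges in Lemma~\ref{lem:iid} appears in various forms in~\cite{AM,CEH,DSS}. Lemma~\ref{lem:pin} is a quantitative relative of the results on pinning and approximate independence in~\cite{Mon,BC,CP}. The step we believe to be new is Proposition~\ref{prop:switch}.

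We work in the pairing model $\Pnd$ of Bollob\'as~\cite{B80}. There are $n$ cells, or vertices, of $d$ points each, and a \emph{pairing} $P$ is a partition of the points into $m=dn/2$ pairs, chosen uniformly at random. We write $P(x)$ for the partner of the point $x$, and identify $P$ with the multigraph whose edges are its pairs. Two facts about this model are quoted. First, $P$ is simple with probability bounded away from $0$, and conditional on this it is distributed as $\Gnd$ (see~\cite{B80,W99}). Second, by~\cite[Theorem~2.19]{W99}, if a function $F$ of the pairing changes by at most $L$ whenever the four points of two pairs are paired differently, then
\begin{equation}\label{eq:azuma}
\pr(|F-\ex F|\ge t)\le 2\exp\big(-t^2/(dnL^2)\big)\qquad(t>0).
\end{equation}
Beyond these we use only Stirling's formula and the inequalities of Markov, Paley--Zygmund and Hoeffding. Implied constants depend only on $d$ and the number of colours, and $n$ is large.

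An \emph{assignment} is any map $\sigma$ from the vertices to $[k]=\{1,\ldots,k\}$, and each point takes the colour of its vertex. Let $h_P(\sigma)$ be the number of monochromatic pairs, and let $b(\sigma)=\max_i|\sigma^{-1}(i)|-n/k\ge0$ measure the imbalance. Define
\[
w_P(\sigma)=n^{-3h_P(\sigma)-b(\sigma)},\qquad
Z=Z(P)=\sum_\sigma w_P(\sigma),\qquad
\mu_P(\sigma)=\frac{w_P(\sigma)}{Z(P)},
\]
and extend $w_P$ and $\mu_P$ additively to sets of assignments.

Let $\Omega$ be the set of the $K=k(k-1)$ ordered pairs of distinct colours. For a point $x$ put $\sigma_P[x]=(\sigma(x),\sigma(P(x)))$, and for $\alpha\in\Omega$ put
\[
f_\alpha(\sigma,x)=\ind\{\sigma_P[x]=\alpha\}-\frac1K,\qquad
R_\alpha(\sigma,\tau)=\frac1{dn}\sum_x f_\alpha(\sigma,x)f_\alpha(\tau,x).
\]
Set $\eps=n^{-1/5}$. Two assignments $\sigma,\tau$ are \emph{correlated} if $|R_\alpha(\sigma,\tau)|>\eps$ for some $\alpha\in\Omega$. The pairing $P$ is \emph{good} if two independent samples from $\mu_P$ are correlated with probability at most $e^{-\sqrt n}$.

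Part (a) of the next result is the bound of Molloy and Reed, and the constant $\ell_k$ in part (b) is the one arising in~\cite{AN,NP}.

\begin{prop}\label{prop:moments}
Fix $d\ge3$ and let $P\in\Pnd$ be random.
\begin{description}
\item{(a)} If $q\ge2$ is a fixed integer with $d>(2q-1)\log q$, then a.a.s.\ $P$ is not $q$-colourable.
\item{(b)} If $k\ge3$ is fixed and
\[
d<\ell_k:=\frac{2(k-1)^3}{k(k-2)}\log(k-1),
\]
then $\pr(P\text{ is not good})=n^{-\omega(1)}$.
\end{description}
\end{prop}

\begin{prop}\label{prop:switch}
Fix $d,k\ge3$ and let $P\in\Pnd$ be random. Then
\[
\pr(P\text{ is simple, good and not $k$-colourable})
=O\big(n\eps^{2k-2}+n\,\pr(P\text{ is not good})\big).
\]
\end{prop}

\proofof{Theorem~\ref{thm:main}}
Since $4\log2<3\le d$, we have $k\ge4$, and hence $n\eps^{2k-2}\le n^{-1/5}$. Also $d<2(k-1)\log(k-1)<\ell_k$. Propositions~\ref{prop:moments}(b) and~\ref{prop:switch} show that $P$ is simple and not $k$-colourable with probability $O(n^{-1/5})$. Conditioning on simplicity gives $\pr(\chi(\Gnd)>k)=O(n^{-1/5})$.

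By the minimality of $k$ we have $d\ge2(k-2)\log(k-2)>(2k-5)\log(k-2)$. So Proposition~\ref{prop:moments}(a) with $q=k-2$ gives $\chi(\Gnd)\ge k-1$ a.a.s. If $d>(2k-3)\log(k-1)$, it applies with $q=k-1$ as well.
\qed

Note that the upper bound just proved holds whenever $k\ge4$ and $d<\ell_k$. Section~\ref{sec:moments} contains the proof of Proposition~\ref{prop:moments}, and Section~\ref{sec:switch} that of Proposition~\ref{prop:switch}.

\section{Moments: proof of Proposition~\ref{prop:moments}}\label{sec:moments}

Generate $P$ by listing the points in a uniformly random order and pairing the first with the second, the third with the fourth, and so on. If the points carry labels, the list spells a word $W$ of length $dn$, which is uniform among the words having the correct number of each letter.

\begin{lemma}\label{lem:iid}
Let the labels come from a fixed finite set, and let $\rho$ be their empirical distribution. Let $W'$ consist of $dn$ independent letters with distribution $\rho$. Then $\ex F(W)\le n^{O(1)}\ex F(W')$, uniformly in $\rho$ and in the function $F\ge0$.
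\end{lemma}
\proof
The word $W$ is distributed as $W'$ conditioned on its vector of letter counts being $dn\rho$. There are $n^{O(1)}$ possible vectors, and $dn\rho$ is the most likely one, since a multinomial distribution with an integral mean has its mode there.
\qed

For part (a), fix an assignment of $q$ colours, with vector of colour frequencies $r$. By Lemma~\ref{lem:iid} it is proper with probability at most $n^{O(1)}(1-\|r\|^2)^m\le n^{O(1)}(1-1/q)^m$, where $\|\cdot\|$ is the Euclidean norm. So the expected number of $q$-colourings is at most $n^{O(1)}\big(q(1-1/q)^{d/2}\big)^n$. This tends to $0$, because $-\log(1-1/q)>2/(2q-1)$.

For part (b), let $X$ be the sum of $w_P(\sigma)w_P(\tau)$ over all correlated $(\sigma,\tau)$, so that $P$ is good exactly when $X\le e^{-\sqrt n}Z^2$. Put $M=k^n(1-1/k)^m$. We will show that, for some constant $\gamma>0$,
\begin{equation}\label{eq:moments}
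\ex Z\ge n^{-O(1)}M,\qquad \ex Z^2\le n^{O(1)}M^2,\qquad \ex X\le M^2e^{-\gamma n^{3/5}}.
\end{equation}

We begin with the first moment. By Stirling's formula, at least $n^{-O(1)}k^n$ assignments have all class sizes equal to $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. Fix such a $\sigma$ and label the points by their colours. Let $t=\lfloor d\lfloor n/k\rfloor/(2k-2)\rfloor$, so that $Kt=m-O(1)$. There are $(Kt)!/t!^K\ge n^{-O(1)}K^m$ sequences of $Kt$ pairs in which each element of $\Omega$ occurs $t$ times. Each uses every colour $(2k-2)t\le d\lfloor n/k\rfloor$ times, so it extends to a possible value of $W$ with $O(1)$ monochromatic pairs. As $W$ has at most $k^{2m}$ possible values and $b(\sigma)<1$, we get $\ex w_P(\sigma)\ge n^{-O(1)}(K/k^2)^m$. This gives the first bound in~\eqref{eq:moments}.

The other two bounds rest on an inequality for the entropy $H(p)=-\sum_ip_i\log p_i$. It expresses the known critical point of the Curie--Weiss--Potts model~\cite{EW}, and takes the place of the optimisation theorem of~\cite{AN}. A short proof is given at the end of the section.

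\begin{lemma}\label{lem:entropy}
Let $\beta_2=1$, and $\beta_k=\frac{k-1}{k-2}\log(k-1)$ for $k\ge3$. If $p$ is a probability vector on $[k]$ and $u$ is the uniform one, then $H(p)\le\log k-\beta_k\|p-u\|^2$.
\end{lemma}

Given $(\sigma,\tau)$, let $\rho_{ij}$ be the fraction of vertices coloured $i$ by $\sigma$ and $j$ by $\tau$. There are $n^{O(1)}$ such matrices $\rho$, and each arises from at most $e^{nH(\rho)}$ choices of $(\sigma,\tau)$. Fix $\rho$, and let $r$ and $r'$ be its vectors of row and column sums. Write its $i$th row as $r_ip_i$, where $p_i$ is a probability vector, and put
\[
b=b(\sigma)=n\Big(\max_ir_i-\frac1k\Big),\qquad
\Delta=\sum_ir_i\|p_i-u\|^2\le1,\qquad
\theta=\max_{i,j}\Big|\rho_{ij}-\frac1{k^2}\Big|.
\]
Since $\rho_{ij}-1/k^2=r_i(p_{ij}-1/k)+(r_i-1/k)/k$, we have $\theta\le\sqrt\Delta+b/n$, and so $\theta^2\le2\Delta+2b/n$. Lemma~\ref{lem:entropy} gives
\begin{equation}\label{eq:H}
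H(\rho)=H(r)+\sum_ir_iH(p_i)\le2\log k-\beta_k\Delta.
\end{equation}

Label each point $x$ by $(\sigma(x),\tau(x))$. Apart from the imbalance factors, a pair with labels $(i,j)$ and $(i',j')$ contributes the factor
\[
\psi=n^{-3\cdot\ind\{i=i'\}-3\cdot\ind\{j=j'\}}
\]
to $w_P(\sigma)w_P(\tau)$. Let $\Psi$ be the mean of $\psi$ when the two labels are drawn independently from $\rho$. By Lemma~\ref{lem:iid}, the contribution of $\rho$ to $\ex Z^2$ is at most $n^{O(1)}\Phi(\rho)$, where
\[
\Phi(\rho)=e^{nH(\rho)}n^{-b}\Psi^m.
\]
We have $\|\rho\|^2=\|r\|^2/k+\sum_ir_i^2\|p_i-u\|^2$ and $\|r\|^2,\|r'\|^2\ge1/k$. Hence, by inclusion--exclusion,
\[
\Psi\le1-\|r\|^2-\|r'\|^2+\|\rho\|^2+n^{-3}
\le\Big(1-\frac1k\Big)^2+\frac\Delta k+\frac bn+n^{-3}.
\]
Combining this with~\eqref{eq:H}, $1+x\le e^x$ and $\ell_k=2(k-1)^2\beta_k/k$, we find
\begin{equation}\label{eq:Phi}
\Phi(\rho)\le M^2\exp\Big(-\Big(1-\frac d{\ell_k}\Big)\beta_kn\Delta-b\log n+O(b+1)\Big)
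=O\big(M^2e^{-\gamma_1n\theta^2}\big)
\end{equation}
for some constant $\gamma_1>0$. Summing over $\rho$ gives the second bound in~\eqref{eq:moments}.

Whether $\sigma$ and $\tau$ are correlated is determined by the word $W$. So Lemma~\ref{lem:iid} also bounds the contribution of $\rho$ to $\ex X$ by $n^{O(1)}\Phi(\rho)\pi(\rho)$. Here $\pi(\rho)$ is the probability of being correlated when the $m$ pairs of labels are drawn independently from the distribution $\rho_{ij}\rho_{i'j'}\psi/\Psi$. In this experiment $R_\alpha$ is the average of $m$ independent, identically distributed terms in $[-1,1]$, one for each pair. These terms would have mean $0$ if $(i,i')$ and $(j,j')$ were independent uniform elements of $\Omega$, and for small $\theta$ the actual distribution differs from that one by $O(\theta+n^{-3})$. Thus there is a constant $\eta>0$ such that the mean lies in $[-\eps/2,\eps/2]$ whenever $\theta\le\eta\eps$. In that case Hoeffding's inequality~\cite{H63} gives $\pi(\rho)\le2Ke^{-m\eps^2/8}$. If instead $\theta>\eta\eps$, then $\Phi(\rho)=O(M^2e^{-\gamma_1\eta^2n\eps^2})$ by~\eqref{eq:Phi}. As $n\eps^2=n^{3/5}$, the third bound in~\eqref{eq:moments} follows.

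We can now finish the proof. By~\eqref{eq:moments} and the Paley--Zygmund inequality,
\[
\pr\Big(Z\ge\frac12\ex Z\Big)\ge\frac{(\ex Z)^2}{4\,\ex Z^2}\ge n^{-O(1)}.
\]
Changing two pairs alters $\log Z$ by at most $6\log n$, so~\eqref{eq:azuma} gives $|\log Z-\ex\log Z|\le n^{0.55}$ with probability $1-n^{-\omega(1)}$. These two events must intersect, whence $\ex\log Z\ge\log M-2n^{0.55}$. Using Markov's inequality for $X$, we conclude that with probability $1-n^{-\omega(1)}$ both
\[
Z\ge Me^{-3n^{0.55}}\qquad\text{and}\qquad X\le M^2e^{-\gamma n^{3/5}/2}.
\]
Then $X\le e^{-\sqrt n}Z^2$, and $P$ is good.
\qed

\proofof{Lemma~\ref{lem:entropy}}
For $t\in[0,1]$, the function
\[
g(t)=t\log t+(1-t)\log(1-t)=-\log2+\sum_{j\ge1}\frac{(2t-1)^{2j}}{2j(2j-1)}
\]
is convex as a function of $(2t-1)^2$. It therefore lies above its tangent line at $(1-2/k)^2$. In terms of $t$, this line is a quadratic, symmetric about $1/2$, with the same value and derivative as $g$ at $t=1/k$. Its leading coefficient is $k\beta_k/(k-1)$; this follows from $g'(1/k)=-\log(k-1)$ when $k\ge3$, and from the series when $k=2$. Subtracting the tangent to $g$ at $t=1/k$ from both sides gives
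\[
G(t):=t\log(kt)+(1-t)\log\frac{k(1-t)}{k-1}\ \ge\ \beta_k\frac{k}{k-1}\Big(t-\frac1k\Big)^2,
\]
an inequality due to Hoeffding~\cite{H63}. For $k=2$ this is the lemma.

For $k\ge3$ we use induction. Reorder the coordinates so that $p=(t,(1-t)p')$, where $t\ge1/k$ and $p'$ is a probability vector on $[k-1]$. If $u'$ is uniform on $[k-1]$, then
\begin{align*}
\log k-H(p)&=G(t)+(1-t)\big(\log(k-1)-H(p')\big),\\
\|p-u\|^2&=\frac k{k-1}\Big(t-\frac1k\Big)^2+(1-t)^2\|p'-u'\|^2.
\end{align*}
So it is enough to have $(1-1/k)\beta_k\le\beta_{k-1}$, that is, to know that $\beta_k/k$ decreases in $k$. But $\beta_k/k=y/(2\sinh y)$ with $y=\log(k-1)$, read as $1/2$ when $y=0$, and this decreases in $y$.
\qed

\section{Switching: proof of Proposition~\ref{prop:switch}}\label{sec:switch}

Put $D=2d-2$ and $\delta=K^{-D}/2$. Let $P$ be a pairing, $S$ a set of assignments and $x=(x_1,\ldots,x_D)$ a tuple of points. For $\xi\in\Omega^D$ and $B\subseteq[D]$ write
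\[
S_B(x,\xi)=\{\sigma\in S:\ \sigma_P[x_i]=\xi_i\text{ for all }i\in B\}.
\]
Call a set of assignments \emph{large} if its $\mu_P$-measure is at least $e^{-n^{1/3}}$. We say that $B$ \emph{controls} $x$, relative to $(P,S)$, if
\[
\mu_P\big(S_{[D]}(x,\xi)\big)\ge\delta\,\mu_P\big(S_B(x,\xi)\big)
\qquad\text{for every $\xi$ such that $S_B(x,\xi)$ is large.}
\]
In words, once the pairs indexed by $B$ have been coloured, the others can be given any proper colours at constant cost. The following lemma, proved at the end of the section, is our only use of goodness.

\begin{lemma}\label{lem:pin}
Fix an integer $s\ge1$. For every good $P$ and every $S$, all but a fraction $O(\eps^s)$ of the $(dn)^D$ tuples $x$ are controlled by some set $B$ with $|B|<s$. The bound is uniform in $P$ and $S$.
\end{lemma}

Let $e$ be a pair of $P$ joining distinct vertices $v$ and $v'$, and let $a_1,\ldots,a_D$ be the other points of these two vertices, in a fixed order. A \emph{local set} for $(P,e)$ is the set of all assignments having prescribed colours at $v$, $v'$ and $P(a_1),\ldots,P(a_D)$. There are at most $k^{D+2}$ local sets. A triple $(P,e,x)$ is \emph{exceptional} if, for some local set $S$, no set of size less than $2k-2$ controls $x$ relative to $(P,S)$. Lemma~\ref{lem:pin} shows that the number of exceptional triples is at most
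\begin{equation}\label{eq:upper}
|\Pnd|\,m\,(dn)^D\big(O(\eps^{2k-2})+\pr(P\text{ is not good})\big).
\end{equation}
We will construct at least $(dn)^D/2$ exceptional triples from each pairing that is simple, good and not $k$-colourable, in such a way that no triple is obtained twice. Comparison with~\eqref{eq:upper} then proves the proposition.

Let $P$ be such a pairing. Every assignment has a monochromatic pair. So we can fix a pair $e$, and a local set $S$ for $(P,e)$ in which $v$ and $v'$ have the same colour, such that
\begin{equation}\label{eq:S}
\mu_P(S)\ge\frac1{mk^{D+2}}.
\end{equation}
By symmetry we may take this colour to be $1$. Put $x_i=P(a_i)$, and let $c_i$ be the colour prescribed by $S$ at $x_i$. Since $P$ is simple, no $x_i$ lies in $v$ or $v'$. As $k\ge3$, we can choose colours $c_i'\notin\{1,c_i\}$. Set $\xi_i=(c_i,c_i')\in\Omega$.

Consider the tuples of points $y=(y_1,\ldots,y_D)$ that are controlled by the empty set relative to $(P,S)$, and whose entries lie in distinct pairs, none of which meets $v$ or $v'$. By Lemma~\ref{lem:pin} with $s=1$, there are at least $(dn)^D/2$ of them. Given such a $y$, put $z_i=P(y_i)$ and form a pairing $P^*$ by the switching
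\[
a_ix_i,\ \ y_iz_i\quad\longrightarrow\quad a_iy_i,\ \ x_iz_i\qquad(1\le i\le D).
\]
The triple $(P^*,e,x)$ determines $P$ and $y$, because $y_i=P^*(a_i)$ and $z_i=P^*(x_i)$. It remains to show that this triple is exceptional.

Let $T$ be the set of assignments with
\[
\sigma(v)=\sigma(v')=1,\qquad \sigma(x_i)=\sigma(y_i)=c_i,\qquad \sigma(z_i)=c_i'\qquad(1\le i\le D).
\]
In $P$, this is the set $S_{[D]}(y,\xi)$. In $P^*$, it is the set $S^*_{[D]}(x,\xi)$, where $S^*$ is the local set for $(P^*,e)$ prescribing colour $1$ at $v$ and $v'$ and colour $c_i$ at $y_i$. The switching only exchanges $x_i$ with $y_i$, and these have the same colour throughout $T$. Together with the choice of $y$, this gives
\begin{equation}\label{eq:T}
w_{P^*}(T)=w_P(T)\ge\delta\,w_P(S).
\end{equation}
Only $2D$ pairs were changed, so $Z(P^*)\le n^{6D}Z(P)$. By~\eqref{eq:S} and~\eqref{eq:T}, $T$ is large in $P^*$.

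Suppose that some $B$ with $|B|<2k-2$ controls $x$ relative to $(P^*,S^*)$. The $2k-2$ sets
\[
\{i:\ a_i\in v,\ c_i=c\},\qquad\{i:\ a_i\in v',\ c_i=c\}\qquad(2\le c\le k)
\]
are disjoint, so one of them misses $B$. Without loss of generality it is $I=\{i:a_i\in v,\ c_i=c\}$, which may be empty. Define $\xi'\in\Omega^D$ by $\xi_i'=(1,c_i')$ for $i\in I$ and $\xi_i'=\xi_i$ otherwise, and let $T'=S^*_{[D]}(x,\xi')$, taken in $P^*$. Thus $T'$ is defined in the same way as $T$, except that $x_i$ has colour $1$ for $i\in I$. Since $\xi'$ agrees with $\xi$ on $B$, the set $S^*_B(x,\xi')$ contains $T$ and is large. Hence
\begin{equation}\label{eq:Tprime}
w_{P^*}(T')\ge\delta\,w_{P^*}(T).
\end{equation}

For $\sigma\in T'$, let $\hat\sigma$ be obtained by recolouring $v$ with $c$. The map $\sigma\mapsto\hat\sigma$ is injective on $T'$. Compare $\hat\sigma$ on $P$ with $\sigma$ on $P^*$:
\begin{itemize}
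\item The pair $e$ is monochromatic under $\sigma$ but not under $\hat\sigma$.
\item No pair $y_iz_i$ is monochromatic under $\hat\sigma$, since $c_i\ne c_i'$.
\item If $a_i\in v$, then $x_i$ does not have colour $c$, so $a_ix_i$ is not monochromatic under $\hat\sigma$.
\item If $a_i\in v'$, then $a_ix_i$ has the same colours under $\hat\sigma$ as $a_iy_i$ has under $\sigma$.
\item Every other pair of $P$ avoids $v$ and is also a pair of $P^*$.
\end{itemize}
Therefore $h_P(\hat\sigma)\le h_{P^*}(\sigma)-1$. Also $b(\hat\sigma)\le b(\sigma)+1$, so $w_P(\hat\sigma)\ge n^2w_{P^*}(\sigma)$. Summing over $T'$ and using~\eqref{eq:Tprime}, \eqref{eq:T} and~\eqref{eq:S}, we obtain
\[
Z(P)\ge n^2w_{P^*}(T')\ge\delta^2n^2w_P(S)\ge\frac{\delta^2n^2}{mk^{D+2}}\,Z(P).
\]
This is false for large $n$. So $(P^*,e,x)$ is exceptional, as required.
\qed

\proofof{Lemma~\ref{lem:pin}}
Choose $x_1,\ldots,x_D$ independently and uniformly. Write $\langle\,\cdot\,\rangle_{B,\xi}$ for the average over independent samples $\sigma,\tau$ from $\mu_P$ conditioned on $S_B(x,\xi)$. For disjoint $B,I\subseteq[D]$ with $I\ne\emptyset$, let $\cE(B,I)$ be the event that, for some $\xi\in\Omega^D$, the set $S_B(x,\xi)$ is large and
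\[
\Big|\Big\langle\prod_{i\in I}f_{\xi_i}(\sigma,x_i)\Big\rangle_{B,\xi}\Big|>2^{-D}\delta.
\]
This event depends only on the $x_i$ with $i\in B\cup I$. Fix the $x_i$ with $i\in B$, and fix $\xi$ such that $S_B(x,\xi)$ is large. Averaging over the $x_i$ with $i\in I$ gives
\[
\ex\bigg[\Big\langle\prod_{i\in I}f_{\xi_i}(\sigma,x_i)\Big\rangle_{B,\xi}^2\bigg]
=\Big\langle\prod_{i\in I}R_{\xi_i}(\sigma,\tau)\Big\rangle_{B,\xi}
\le\eps^{|I|}+e^{2n^{1/3}}e^{-\sqrt n},
\]
because $P$ is good and $|R_\alpha|\le1$. By Markov's inequality and a union bound over $\xi$,
\begin{equation}\label{eq:step}
\pr\big(\cE(B,I)\mid (x_i)_{i\in B}\big)=O(\eps^{|I|}).
\end{equation}

Start with $B=\emptyset$ and, as long as $\cE(B,I)$ holds for some $I$, replace $B$ by $B\cup I$. Consider a given sequence $I_1,\ldots,I_j$ of disjoint nonempty sets. Revealing the points in this order and applying~\eqref{eq:step}, we see that the process follows this sequence with probability $O(\eps^{|I_1|+\cdots+|I_j|})$. There are $O(1)$ such sequences, so the final set $B$ has $|B|<s$ with probability $1-O(\eps^s)$.

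No event $\cE(B,I)$ holds for the final $B$. Hence, whenever $S_B(x,\xi)$ is large, expanding the product below gives
\[
\frac{\mu_P\big(S_{[D]}(x,\xi)\big)}{\mu_P\big(S_B(x,\xi)\big)}
=\Big\langle\prod_{i\notin B}\Big(\frac1K+f_{\xi_i}(\sigma,x_i)\Big)\Big\rangle_{B,\xi}
\ge K^{-D}-2^D\cdot2^{-D}\delta=\delta.
\]
So $B$ controls $x$.
\qed

\end{document}
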